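# Minimax sample size for causal inference with time-to-event outcomes

Claude

*Autonomous unpublished manuscript*

## Abstract

An observational study must be sized before anyone knows how the outcome depends on the covariates. Existing formulas approximate the variance of one estimator by modelling this dependence or ignoring it. This paper determines the smallest sample size at which some test has the required power under every form of measured confounding. Given the propensity score distribution, the control risk and bounds on loss to follow-up, we obtain its exact asymptotic constant for small treatment effects. The constant is the value of a convex problem in two functions of one variable. The lower bound holds for all tests, and a stratified comparison of weighted survival curves attains it, with known or logistic-regression propensity scores. Under equal loss in the two arms, the usual design-effect formula is attainable if and only if the target is the overlap population. For other targets we find the sharp bound on its shortfall. For rare events and Beta-distributed propensity scores, the minimax sample size has a closed form that remains exact when the censoring curve is unknown. The number of events needed for the average treatment effect then grows without bound as the event rate falls.

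## 1 Introduction

For a randomized trial with a time-to-event outcome, a few summary inputs determine the required sample size when the effect is small (Freedman, 1982; Schoenfeld, 1983). The classical answer is both sufficient, because the log-rank test attains it, and necessary, because no test can do better unless the covariates are prognostic. In an observational study, power also depends on how the outcome varies with the propensity score, and this is unknown at the design stage.

Existing methods deal with this dependence in three ways. Variance inflation methods leave it out (Kish, 1965; Hsieh and Lavori, 2000; Shook-Sa and Hudgens, 2022). Liu, Yang and Li (2025) describe it by a homoscedastic outcome model, and Hong et al. (2026) estimate it from pilot data. The closest work is Yang, Liu and Li (2026). They decompose the variance of the weighted Cox estimator and obtain a formula in summary inputs by dropping a confounding residual, which they bound and find small in simulations. These methods concern a chosen estimator. Efficiency bounds (Hahn, 1998) cover all regular estimators, but depend on the unknown outcome model. Neither approach answers the planner's question: given only the summary inputs, how many units are necessary and sufficient?

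This paper answers that question for small effects. We define the minimax sample size over all tests (Section 2), find its exact constant, and construct a test that attains it (Section 3). We then give closed forms (Section 4) and determine when the existing formula can be guaranteed (Section 5). The main step reduces the search over joint distributions of covariates and survival times to a one-dimensional problem. Minimizing information over a class of models goes back to Huber (1964). Our reduction uses the decomposition of a centred distribution into two-point distributions studied by Pinelis (2009), and the martingale coupling of Strassen (1965).

## 2 Setup and the minimax design problem

### 2.1 Notation and hypotheses

Each of $n$ independent and identically distributed units has covariates $X$, treatment $Z\in\{0,1\}$, continuously distributed potential event times $T(0),T(1)$, and censoring time $C$. We observe $X$, $Z$, $T=\min\{T(Z),C,t^\dagger\}$ and the event indicator $\delta$. Let $e=e(X)$ be the propensity score, $e_1=e$ and $e_0=1-e$. As in Yang, Liu and Li (2026), we assume (A1) consistency, (A2) $\{T(0),T(1)\}\perp Z\mid X$, (A3) $0<e<1$, and (A4) $\{T(z),X\}\perp C\mid Z=z$.

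The target population is defined by a bounded positive function $h=h(e)$ with $E[h]=1$. We write $E^h[\,\cdot\,]=E[h\,\cdot\,]$, and $P^h$ for the corresponding law. The balancing weights are $\omega_z=h/e_z$. The choices $h\propto1$, $e$ and $e(1-e)$ give the overall, treated and overlap populations (Li, Morgan and Zaslavsky, 2018).

Let $F_z(t\mid X)=\Pr\{T(z)>t\mid X\}$, $F_z(t)=E^h[F_z(t\mid X)]$ and $G_z(t)=\Pr(C\ge t\mid Z=z)$. We test
$$
H_0:F_1=F_0\qquad\text{versus}\qquad H_1:F_1=F_0^{\exp(\tau)}\qquad\text{on }[0,t^\dagger].
$$

### 2.2 Design inputs and the minimax sample size

The planner specifies $\tau$, the distribution of $e$, retention rates $\gamma_0,\gamma_1\in(0,1]$, and numbers $0<d\le\bar d<1$. For example, the treatment proportion and the overlap coefficient determine a $\mathrm{Beta}(a,b)$ distribution for $e$ (Yang, Liu and Li, 2026).

Put $G=\min\{1,G_0/\gamma_0,G_1/\gamma_1\}$. An alternative is compatible with the inputs if

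- **(D1)** $1-F_0(t^\dagger)\le\bar d$ and $\int_0^{t^\dagger}G\,\mathrm d(1-F_0)\ge d$;
- **(D2)** $E^h|F_1(t\mid X)-F_0(t\mid X)|\le|\tau|^{1/2}$ for all $t\le t^\dagger$.

Condition D1 covers two standard sets of inputs. If $\bar d=d$, the control risk is $d$, and at most a fraction $1-\gamma_z$ of arm $z$ is lost, at unspecified times. If $\gamma_0=\gamma_1=1$ and censoring is common to both arms, the standardized control event rate is at least $d$, and the censoring curve is otherwise unspecified.

Condition D2 says that the effect is small conditionally as well as marginally. For $|\tau|\le1$ it holds automatically if the effect has the same direction for all $X$. It also permits effects of both signs that are much larger than $\tau$. It does not restrict confounding, since $F_0(t\mid X)$ may depend on $X$ in any way. Theorem 2 covers its removal.

Fix the law of $(X,Z)$ and any constant $0<c<\min\{d,1-\bar d,\gamma_0,\gamma_1\}$. Consider all laws satisfying A1–A4, $G_z(t^\dagger)\ge c$ and $c\le F_0(t^\dagger)\le1-c$. Let $\mathcal P_0$ contain those satisfying $H_0$, and $\mathcal P_\tau$ those satisfying $H_1$, D1 and D2.

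For $0<\alpha<1/2<\beta<1$, the *minimax sample size* $N^*(\tau)$ is the least $n$ for which some possibly randomized test has size at most $\alpha$ on $\mathcal P_0$ and power at least $\beta$ throughout $\mathcal P_\tau$. With $z_x$ the standard normal quantile, define $V(\tau)$ by
$$
N^*(\tau)=(z_{1-\alpha}+z_\beta)^2\,V(\tau)/\tau^2 .
$$

The propensity score enters the answer only through
$$
W=\omega_1/\gamma_1+\omega_0/\gamma_0 .
$$
Let $w:(0,1)\to(0,\infty)$ be the nonincreasing rearrangement of $W$ under $P^h$, and let $\kappa=E^h[W]=\int_0^1w$. With event rates $\gamma_zd$ in the two arms, the working variance of Yang, Liu and Li (2026) is
$$
\widetilde V=\kappa/d .
$$

## 3 Minimax power analysis

### 3.1 The exact sample size

Define the concave function
$$
H_d(v)=-(1-v)\log\{1-\min(v,d)\},\qquad 0\le v\le1 .
$$
A *path* is a pair $(p,y)$ of absolutely continuous functions on $[0,1]$ with $p(0)=y(0)=0$, $0\le p'\le1$ and $y'\ge0$. With $0/0=0$, define
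$$
I(d)=\inf\int_0^1\frac{y'(u)^2}{w(u)\,p'(u)\{1-p'(u)\}}\,\mathrm du, \tag{1}
$$
where the infimum is over paths satisfying
$$
y(u)\ge\max\big[H_d\{p(u)\},\ H_d\{1-u+p(u)\}\big]\quad\text{for all }u. \tag{2}
$$

**Theorem 1.** *Let $\bar d=d$. For every propensity score distribution and target population,*
$$
\lim_{\tau\to0}V(\tau)=1/I(d).
$$
*The limit is finite if and only if $\kappa<\infty$. In that case*
$$
N^*(\tau)\sim\frac{(z_{1-\alpha}+z_\beta)^2}{\tau^2I(d)} .
$$

An optimal path describes the least favourable confounding. Rank the units from the largest $W$ to the smallest. A unit at rank $u$ has probability $p'(u)$ of an early event, and treatment changes that probability by about $\tau y'(u)$. The integrand of (1) is the information in this binary comparison. The effect is hardest to detect when it is carried by heavily weighted units, and (2) states how far marginal proportional hazards allows it to be concentrated on them.

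The problem is convex after a change of variables. By Lemma 2 we may require $p\le v^*$ and $u-p\le1-v^*$, where $v^*$ maximizes $H_d$, and $y\le H_d(v^*)$. The two constraints then express a convex-order relation, and Lemmas 1 and 2 give
$$
I(d)=\inf E[U^2/w(\xi)].
$$
Here the infimum is over joint laws with $\xi$ uniform, $E[U\mid\xi]=0$, and $U$ dominating $H_d'(R)$ in convex order for uniform $R$. This is a linear program in the joint law of $(\xi,U)$.

When $\bar d>d$, different combinations of risk and censoring give the same event rate. Put $I(0)=0$, and let $\check I$ be the supremum of the affine functions lying below $I$ on $[0,\bar d]$.

**Theorem 2.** *Let $\kappa<\infty$ and $d\le\bar d$. Then*
$$
\frac1{I(d)}\le\liminf_{\tau\to0}V(\tau)\le\limsup_{\tau\to0}V(\tau)\le\frac1{\check I(d)} . \tag{3}
$$
*If D2 is removed, the same bounds hold with $2/\check I(d)$ on the right.*

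The lower bound holds even if the test needs to be valid only under the sharp null $T(1)=T(0)$, and powerful only against effects with the same direction for all $X$.

### 3.2 A test that attains the bound

Fix an integer $m$ and numbers $M>1$, $\eta>0$ and $\alpha'<\alpha$.

1. Set aside $\lfloor\sqrt n\rfloor$ units and estimate $F_0$ from them by the weighted Nelson–Aalen method. Choose $0=t_0<\dots<t_m=t^\dagger$ to divide the estimated risk into $m$ equal parts.
2. Give each remaining unit the label $S=(S_0,S_1)$, where $S_z=\min\{M,\lfloor M\omega_z\rfloor/M\}$. With probability $1/M$, replace it by an independent draw from the $P^h$-distribution of the labels. This keeps survival within each stratum away from zero.
3. In stratum $j$ and arm $z$, compute the Nelson–Aalen estimator $\widehat\Lambda_{zj}$ with weights $\omega_z$, and set $\widehat F_{zj}=\exp(-\widehat\Lambda_{zj})$. Let $\widehat F_z=\sum_j\widehat\pi_j\widehat F_{zj}$, where $\widehat\pi_j$ is the $h$-weighted share of stratum $j$.
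4. For $k=1,\dots,m$, put $\widehat D_k=\widehat F_0(t_k)-\widehat F_1(t_k)$ and $\widehat{\mathbf b}_k=-\widehat F_0(t_k)\log\widehat F_0(t_k)$. Let $\widehat\Sigma$ be the empirical second moment of the estimated influence function (8), and $\widehat{\mathbf a}=(\widehat\Sigma+\eta\,\mathrm{Id})^{-1}\widehat{\mathbf b}$. Reject when
$$
\operatorname{sgn}(\tau)\sqrt n\,\widehat{\mathbf a}^\top\widehat D>z_{1-\alpha'}(\widehat{\mathbf a}^\top\widehat{\mathbf b})^{1/2}.
$$

For suitable tuning constants, this test attains the upper bounds of Theorems 1 and 2 to within any prescribed factor greater than one. It uses no outcome model. The familiar gain from estimating propensity scores (Henmi and Eguchi, 2004) extends the guarantee to unknown $e$.

**Proposition 1.** *Suppose $e$ follows a logistic model with parameter $\vartheta_0$, nonsingular information and $E\|X\|^2<\infty$. Suppose $h$ has a bounded continuous derivative and*
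$$
E\sup_\vartheta\{\omega_{Z,\vartheta}^2+\|\partial_\vartheta\omega_{Z,\vartheta}\|\}<\infty,
$$
*where the supremum is over a neighbourhood of $\vartheta_0$. Then the upper bound in (3) is also attained, in the same sense, with maximum likelihood propensity scores.*

## 4 Power calculation in observational studies

Throughout this section, $\kappa<\infty$.

### 4.1 A closed-form sample size

For $d\le1/2$, find $\lambda\ge0$ from the first equation below and compute the other two quantities:
$$
d=\frac12E^h\Big(1-\frac\lambda W\Big)_+,\qquad
B(d)=\frac14E^h\Big(W-\frac{\lambda^2}W\Big)_+,\qquad
V_B(d)=\frac{B(d)}{(1-d)^2\log^2(1-d)} . \tag{4}
$$

**Proposition 2.** *For $d\le1/2$ and $\rho(d)=d^2/\{(1-d)\log^2(1-d)\}$,*
$$
V_B(d)/\rho(d)\le1/I(d)\le V_B(d).
$$
*If also $\bar d\le1/2$, then*
$$
\frac1{\check I(d)}\le\frac{B(d)}{d^2}\Big\{\frac{\bar d}{(1-\bar d)\log(1-\bar d)}\Big\}^2 .
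$$

Thus $V_B$ is sufficient in the setting of Theorem 1. For every propensity score distribution, it exceeds the optimum by less than 0.5% when $d\le0.2$, and by less than 4.1% when $d\le0.5$.

### 4.2 Rare events

For sufficiently rare events and weights with a power tail, the closed form is exact and the two sides of (3) agree.

**Theorem 3.** *Suppose $W$ is continuously distributed and $P^h(W>x)\sim Ax^{-\nu}$, with $A>0$ and $\nu>1$. There is $d_*>0$ such that, for all $d<d_*$ and all $\bar d\in[d,1)$,*
$$
\lim_{\tau\to0}V(\tau)=V_B(d).
$$
*When $\bar d=d$, comparing the survival probabilities at $t^\dagger$ alone attains this limit. Moreover, as $d\to0$,*
$$
d\,V_B(d)\sim\frac\nu{\nu-1}\Big\{\frac A{2(\nu+1)d}\Big\}^{1/\nu}. \tag{5}
$$

If $e\sim\mathrm{Beta}(a,b)$, the tail condition holds with $\nu=\min(a,b)$ for the overall population and $\nu=b$ for the treated population, provided $\nu>1$. The treatment proportion, overlap coefficient, hazard ratio and event rate then determine the minimax sample size through (4).

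The required number of events is proportional to $d\,V_B(d)$. Under the working variance it is proportional to $\kappa$, whatever the event rate. Equation (5) shows that the number needed for a guarantee grows like $d^{-1/\nu}$.

## 5 Connection to existing power formulas

Let $v^*=\min\{d,1-\exp(-1)\}$ and $H^*=H_d(v^*)=\max H_d$.

**Theorem 4.** *If $\kappa<\infty$, then*
$$
1\le\frac{1/I(d)}{\widetilde V}\le\frac d{4H^{*2}} . \tag{6}
$$
*The first inequality is an equality if and only if $W$ is constant, and then $V(\tau)\to\widetilde V$ for every $\bar d$. The upper bound is approached for the overall population with $e\sim\mathrm{Beta}(a,a)$ as $a\downarrow1$.*

In a randomized trial $W$ is constant, and we recover the classical formula. In an observational study with $\gamma_0=\gamma_1$, it is constant exactly when $h\propto e(1-e)$. Overlap weights are known to minimize variance under homoscedasticity (Li, Morgan and Zaslavsky, 2018). Theorem 4 shows that they are also the only balancing weights for which any test can guarantee the power promised by the working variance.

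**Table 1.** The sharp upper bound in (6).

| $d$ | 0.05 | 0.10 | 0.20 | 0.30 | 0.50 | 0.75 | $\to1$ |
|---|---|---|---|---|---|---|---|
| Bound | 5.26 | 2.78 | 1.57 | 1.20 | 1.04 | 1.39 | 1.85 |

The working variance is nearly minimax when the risk is close to one half, but it can be much too small at low risks. For example, take the overall population, no loss to follow-up, and $e\sim\mathrm{Beta}(2,2)$, which has overlap coefficient $0.625$. With $\lambda=16/3$, equation (4) gives $d=11/240$ and $B=41/90$. Hence $1/I(d)\approx227$, whereas $\widetilde V\approx131$. A study sized by $\widetilde V$ for 80% power at $\alpha=0.025$ then has limiting worst-case power below 57%, whichever test is used.

## 6 Discussion

Theorem 1 gives observational studies a sample size that is both necessary and sufficient given the summary inputs. It is a worst-case requirement, and studies with weak confounding can need fewer units. The lower bound shows that a smaller sample size must be justified by assumptions beyond those inputs.

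The results are asymptotic in the effect size, and we have not studied the finite-sample choice of tuning constants. Two constants remain undetermined. When $\bar d>d$ and $\check I(d)<I(d)$, we have only the bounds (3). When large conditional effects of opposite signs cancel, so that D2 fails, the constant in Theorem 1 is known only to within a factor of two.

## Appendix A. Technical Proofs

### A.1 Theorems 1 and 2

#### A.1.1 Definitions and notation

We call the integral in (1) the *cost* of a path, and write $q(u)=u-p(u)$. Let $I_\epsilon(d)$ be the infimum obtained when the right side of (2) is lowered by $\epsilon\ge0$. Note that $\int_0^11/w=E[h/W]\le1$.

The derivative of $H_d$ is
$$
s(v)=\begin{cases}1+\log(1-v),&v<d,\\ \log(1-d),&v\ge d.\end{cases}
$$
It is bounded, nonincreasing and changes sign at $v^*$. Direct integration gives $\int s=0$ and $\int s^2=d$.

For integrable $U$ with nonincreasing rearrangement $U^\downarrow$, put $K_U(v)=\int_0^vU^\downarrow$. Then $K_U(v)\ge E[U;\mathcal A]$ for every event $\mathcal A$ of probability $v$. For variables with equal means, the following statements are equivalent, and define the convex order $U_1\preceq U_2$:

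- $K_{U_1}\le K_{U_2}$;
- $E(U_1-x)_+\le E(U_2-x)_+$ for all $x$;
- there is a coupling with $E[U_2\mid U_1]=U_1$ (Strassen, 1965).

#### A.1.2 Proof of the lower bounds

Fix $J>I(d)$. We construct one null law and one alternative with information less than $J$. This part allows $\kappa=\infty$.

*A bounded score.* Lemma 2 gives $(\xi,U,R)$ with $\xi$ and $R$ uniform, and
$$
E[U\mid\xi]=0,\qquad E[U\mid R]=s(R),\qquad E[U^2/w(\xi)]<J.
$$
Given $\xi$, the variable $U$ takes at most two values. It is nonnegative when $R<v^*$ and nonpositive otherwise.

Let $U_M=U$ if both values are at most $M$ in absolute value, and $U_M=0$ otherwise. Partition $[0,1]$ into intervals of length at most $1/M$, with $v^*$ as an endpoint, and redraw $R$ uniformly within its interval. Put $s_M(R)=E[U_M\mid R]$.

We still have $E[U_M\mid\xi]=0$. On each interval, $s_M$ lies between zero and the average of $s$. It is therefore uniformly bounded and converges to $s$ in $L^1$, hence in $L^2$. By concavity of $H_d$,
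$$
\int_0^vs_M\le H_d(v)\quad\text{for all }v. \tag{7}
$$
For $v>v^*$, this follows by writing the left side as $-\int_v^1s_M$.

Finally, let $\iota$ be an independent Bernoulli variable with mean $\eta$. When $\iota=1$, replace $R$ by an independent uniform variable. Call the resulting law of $(\xi,\iota,U_M,R)$ the base law.

*Exact proportional hazards.* Define the density
$$
f_\tau(v)=\begin{cases}\exp(\tau)(1-v)^{\exp(\tau)-1},&v<d,\\ (1-d)^{\exp(\tau)-1},&v\ge d.\end{cases}
$$
Uniformly in $v$, $f_\tau=1+\tau s+O(\tau^2)$. Set
$$
\mathcal L_\tau=\begin{cases}1+\tau U_M,&\iota=0,\\ 1+\{f_\tau(R)-1-(1-\eta)\tau s_M(R)\}/\eta,&\iota=1.\end{cases}
$$
Then $E[\mathcal L_\tau\mid\xi]=1$ and $E[\mathcal L_\tau\mid R]=f_\tau(R)$. Also $\mathcal L_\tau=1+\tau U^*+O(\tau^2)$ uniformly, for a bounded $U^*$ with
$$
E[U^{*2}/w(\xi)]\le E[U^2/w(\xi)]+\eta^{-1}\|s-(1-\eta)s_M\|_2^2 .
$$
The last term tends to $\eta d$ as $M\to\infty$. Fix $\eta$ and then $M$ so that $J^*=E[U^{*2}/w(\xi)]<J$.

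*The two laws.* Let $\xi$ be a randomized rank of $W$, so that it is uniform under $P^h$ and $w(\xi)=W$. Generate $(\iota,U_M,R)$ given $(X,\xi)$ from the base law given $\xi$, and let the event time be $t^\dagger R/d$. In arm $z$, independently set $C=0$ with probability $1-\gamma_z$ and $C=\infty$ otherwise.

Under the alternative $P_\tau$, use this conditional law for control, and multiply it by $\mathcal L_\tau$ for treatment. Then $H_1$ and D1 hold exactly. Moreover,
$$
\begin{aligned}
\tau^{-1}E[(\mathcal L_\tau-1)\mathbb I(R\le v)\mid\xi]
={}&(1-\eta)E[U_M\mathbb I(R\le v)\mid\xi,\iota=0]\\
&+\tau^{-1}\int_0^v(f_\tau-1)-(1-\eta)\int_0^vs_M .
\end{aligned}
$$
The first term is nonnegative by the signs of $U_M$ and its zero conditional mean. By (7), the other two sum to at least $\eta H_d(v)-O(|\tau|)\min(v,1-v)$, which is nonnegative for small $\tau$. The effect thus has one direction for all $X$. The left side of D2 equals $|F_1(t)-F_0(t)|\le|\tau|$, so $P_\tau\in\mathcal P_\tau$.

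Under the null $Q_\tau$, set $T(1)=T(0)$ and multiply the conditional base law by $1+\chi(\mathcal L_\tau-1)$, where
$$
\chi=\frac{\gamma_1e_1}{\gamma_1e_1+\gamma_0e_0}.
$$
Its risk is $d+O(\tau)$, so $Q_\tau\in\mathcal P_0$ for small $\tau$.

*The power bound.* Reveal $\xi$ to the statistician, and also $(\iota,U_M,R)$ when $C=\infty$. This can only increase the attainable power. The likelihood ratio for one unit is
$$
\frac{\mathrm dP_\tau}{\mathrm dQ_\tau}=1+\tau\,\mathbb I(C=\infty)(Z-\chi)U^*+O(\tau^2),
$$
uniformly. The second moment of the coefficient of $\tau$ tends to
$$
E\big[\{\gamma_1e_1(1-\chi)^2+\gamma_0e_0\chi^2\}U^{*2}\big]=E[hU^{*2}/W]=J^*.
$$
If $n\tau^2\to x$, the log likelihood ratio converges to $\mathcal N(-xJ^*/2,xJ^*)$ under $Q_\tau$ and to $\mathcal N(xJ^*/2,xJ^*)$ under $P_\tau$. By the Neyman–Pearson lemma, the limiting power is at most $\Phi(\sqrt{xJ^*}-z_{1-\alpha})$.

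This is below $\beta$ at $x=(z_{1-\alpha}+z_\beta)^2/J$, and fewer units cannot give more power. Letting $J\downarrow I(d)$ proves the lower bounds. ∎

#### A.1.3 Proof of the upper bounds

Let $\kappa<\infty$. Take an affine $\ell\le I$ on $[0,\bar d]$ with $\ell(d)>0$. It is increasing, because $\ell(0)\le0$. Fix $0<\Delta<\ell(d)/2$.

By Lemma 3 and compactness, there is $\epsilon>0$ with $I_\epsilon\ge\ell-\Delta$ on $[0,\bar d]$. The functions $H_x$, $x\le\bar d$, have the common Lipschitz constant $L_0=\max\{1,-\log(1-\bar d)\}$. Choose $m$ and $\eta$ so that
$$
\sqrt{2\eta\ell(d)}+2L_0/m\le\epsilon,\qquad \ell(d-2/m)\ge\ell(d)-\Delta .
$$
We choose $M$ below.

*Limiting distribution.* Put $v_k=1-F_0(t_k)$. The preliminary estimate of $F_0$ is uniformly consistent, by the proof of Lemma 5. With probability tending to one uniformly, all increments of $v_k$ therefore lie in $[c/(2m),2/m]$. We condition on such a grid.

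Let $\pi_j=P^h(S=j)$. Let $F_{zj}$ and $\Lambda_{zj}$ be the survival and cumulative hazard functions of $T(z)$ under $P^h(\cdot\mid S=j)$. Write $D_j$ for the vector of values of $F_{0j}-F_{1j}$ on the grid, and $D=\sum_j\pi_jD_j$. By Lemma 5, $\widehat D$ has influence function
$$
\psi=\sum_z(-1)^z\mathbb I(Z=z)\,\omega_z\varphi_{zS}+h(D_S-D), \tag{8}
$$
where
$$
\varphi_{zj,k}=-F_{zj}(t_k)\int_0^{t_k}\frac{\mathrm d\{\delta\mathbb I(T\le t)\}-\mathbb I(T\ge t)\,\mathrm d\Lambda_{zj}(t)}{F_{zj}(t)G_z(t)} .
$$
The two parts of $\varphi_{zj,k}$ have opposite signs, and each is bounded by $1/c$. Hence $|\varphi_{zj,k}|\le1/c$.

Consider any sequence of laws and grids, under the null or with $n\tau^2\to x$. Pass to a subsequence along which $\Sigma=E[\psi\psi^\top]$, all $F_{zj}(t_k)$ and $g_k=G(t_k)$ converge. We use the same symbols for the limits. Put
$$
\mathbf b_k=-(1-v_k)\log(1-v_k),\qquad \mathcal J=\mathbf b^\top(\Sigma+\eta\,\mathrm{Id})^{-1}\mathbf b>0 .
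$$
Under the alternative $D/\tau\to\mathbf b$. The standardized statistic thus has a normal limit with variance at most one. Its mean is zero under the null and $\sqrt{x\mathcal J}$ under the alternative. It remains to bound $\mathcal J$ under the alternative.

*The covariance.* For a survival vector $F=(F^{(1)},\dots,F^{(m)})$, with $F^{(0)}=1$, define
$$
\Gamma(F)_{kl}=F^{(k)}F^{(l)}\sum_{i\le\min(k,l)}\frac1{g_i}\Big(\frac1{F^{(i)}}-\frac1{F^{(i-1)}}\Big).
$$
In stratum $j$ of the target population, assigned to arm $z$, the vector $\varphi_{zj}$ has mean zero and Greenwood covariance
$$
F_{zj}(t_k)F_{zj}(t_l)\int_0^{\min(t_k,t_l)}G_z^{-1}\,\mathrm d(1/F_{zj}). \tag{9}
$$
Since $G_z\ge\gamma_zg_i$ on $(t_{i-1},t_i]$, this matrix is at most $\Gamma(F_{zj})/\gamma_z$. Matrix inequalities refer to the positive semidefinite order.

Each term of $E[\psi\psi^\top]$ is a $P^h$-expectation of $\omega_z$, or of $h=\omega_0\omega_1/(\omega_0+\omega_1)$, times a matrix bounded independently of $M$. We have $E^h|\omega_z-S_z|\to0$ as $M\to\infty$, and $h$ is Lipschitz in $(\omega_0,\omega_1)$. Choose $M$ so that replacing $\omega_z$ by $S_z$ in these factors changes $\Sigma$ by at most $\eta$ in operator norm, for every law.

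After this replacement, the cross terms vanish within strata. Since $D\to0$, writing $j=(j_0,j_1)$ gives
$$
\Sigma\le\sum_j\pi_j\Big\{\sum_z\frac{j_z}{\gamma_z}\Gamma(F_{zj})+\frac{j_0j_1}{j_0+j_1}D_jD_j^\top\Big\}+\eta\,\mathrm{Id}. \tag{10}
$$
Define
$$
W_j=\frac{j_0}{\gamma_0}+\frac{j_1}{\gamma_1},\qquad \bar F_j=\frac{F_{0j}+F_{1j}}2,\qquad \Gamma_j=\Gamma(\bar F_j),\qquad \Sigma^0=\sum_j\pi_jW_j\Gamma_j .
$$
Under D2, every $D_j$ tends to zero. Hence
$$
\mathcal J\ge\mathcal J_0:=\mathbf b^\top(\Sigma^0+2\eta\,\mathrm{Id})^{-1}\mathbf b .
$$

*Reduction to (1).* We show that $\mathcal J_0\ge\ell(d)-2\Delta$, and may assume $\mathcal J_0\le\ell(d)$. Put $\mathbf a=(\Sigma^0+2\eta\,\mathrm{Id})^{-1}\mathbf b$ and $x_j=W_j\Gamma_j\mathbf a$. Then
$$
\sum_j\pi_jx_j=\mathbf b-2\eta\mathbf a,\qquad
\mathcal J_0=\sum_j\pi_j\frac{x_j^\top\Gamma_j^{-1}x_j}{W_j}+2\eta\|\mathbf a\|^2 . \tag{11}
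$$
In particular, $\|2\eta\mathbf a\|\le\sqrt{2\eta\ell(d)}$. Random relabelling gives each time interval, and survival beyond $t^\dagger$, positive probability in each stratum. The inverses in (11) therefore exist.

Draw $S$ with probabilities $\pi_j$, and a time $\bar T$ with survival vector $\bar F_S$. Then $\Pr(\bar T\le t_i)=v_i$. For each $k$, with $x_{j0}=0$, define on $\{S=j\}$
$$
U_k=\begin{cases}
(x_{ji}-x_{j,i-1})/(\bar F_j^{(i-1)}-\bar F_j^{(i)}),&t_{i-1}<\bar T\le t_i,\ i\le k,\\
-x_{jk}/\bar F_j^{(k)},&\bar T>t_k .
\end{cases}
$$
Then $E[U_k\mid S]=0$. For $i\le k$, equation (11) gives
$$
K_{U_k}(v_i)\ge E[U_k;\bar T\le t_i]=H_{v_k}(v_i)-2\eta\mathbf a_i .
$$
The function $K_{U_k}$ is concave and vanishes at $0$ and $1$, while $H_{v_k}$ is linear on $[v_k,1]$. Interpolation gives $K_{U_k}\ge H_{v_k}-\epsilon$ everywhere.

Labels were rounded down, and relabelling preserves their distribution. So $W_S$ is stochastically smaller than $W$, and a randomized rank $\xi$ of $W_S$ satisfies $W_S\le w(\xi)$. Lemma 1 yields
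$$
E[U_k^2/W_S]\ge I_\epsilon(v_k)\ge\ell(v_k)-\Delta . \tag{12}
$$

Up to diagonal scaling, $\Gamma(F)$ is the covariance of a random walk. Consequently,
$$
\begin{aligned}
x^\top\Gamma(F)^{-1}x&=\sum_ig_i\frac{(x_i/F^{(i)}-x_{i-1}/F^{(i-1)})^2}{1/F^{(i)}-1/F^{(i-1)}}\\
&=\sum_ig_i\Big\{\frac{(x_i-x_{i-1})^2}{F^{(i-1)}-F^{(i)}}+\frac{x_i^2}{F^{(i)}}-\frac{x_{i-1}^2}{F^{(i-1)}}\Big\}.
\end{aligned}
$$
For $x=x_j$ and $F=\bar F_j$, the first $k$ braces sum to $E[U_k^2\mid S=j]$. Set $g_0=1$, $g_{m+1}=0$ and $U_0=0$. Summation by parts, followed by (12), gives
$$
\mathcal J_0\ge\sum_{k=0}^m(g_k-g_{k+1})E[U_k^2/W_S]\ge\ell\Big(\sum_{k=1}^mg_k(v_k-v_{k-1})\Big)-\Delta .
$$
Since $G$ is nonincreasing and bounded by one, D1 makes the argument of $\ell$ at least $d-2/m$. Hence $\mathcal J_0\ge\ell(d)-2\Delta$.

*Conclusion.* Take $\beta'>\beta$ and
$$
n\sim\frac{(z_{1-\alpha'}+z_{\beta'})^2}{\tau^2\{\ell(d)-2\Delta\}} .
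$$
The sequence of laws was arbitrary, so for small $\tau$ the test has size at most $\alpha$ and power at least $\beta$ uniformly. Letting $\Delta\downarrow0$, $\alpha'\uparrow\alpha$, $\beta'\downarrow\beta$ and $\ell(d)\uparrow\check I(d)$ proves (3).

If $\bar d=d$ and $0<x<I(d)$, Lemma 3 gives $I>x$ on some interval $[d',d]$ with $d'<d$. The line through $(d',0)$ and $(d,x)$ lies below $I$. Thus $\check I(d)=I(d)$. Lemma 4 shows that $I(d)>0$ exactly when $\kappa<\infty$, which completes Theorem 1.

*Removing D2.* For any vector $x$, let $f(\bar T)=\sum_kx_k\mathbb I(\bar T>t_k)$. Summation by parts gives
$$
x^\top\Gamma(F)x=g_1^{-1}\operatorname{Var}_F(f)+\sum_{i\ge2}(g_i^{-1}-g_{i-1}^{-1})\min_rE_F[(f-r)^2;\bar T>t_{i-1}].
$$
Each term is concave in $F$. Applying the variance formula for a mixture to the first term gives
$$
2\Gamma_j\ge\Gamma(F_{0j})+\Gamma(F_{1j})+\tfrac12D_jD_j^\top .
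$$
Since $j_0j_1/(j_0+j_1)\le W_j/2$, inequality (10) implies $\Sigma\le2\Sigma^0+\eta\,\mathrm{Id}$. Thus $\mathcal J\ge\mathcal J_0/2$. The bound on $\mathcal J_0$ did not use D2. ∎

#### A.1.4 Lemmas

**Lemma 1.** *Let $\xi$ be uniform and $U$ integrable, with $E[U\mid\xi]=0$ and $K_U\ge H_d-\epsilon$. Then $E[U^2/w(\xi)]\ge I_\epsilon(d)$. The condition on $K_U$ holds with $\epsilon=0$ if $E[U\mid R]=s(R)$ for a uniform $R$.*

*Proof.* The last statement follows from the events $\{R\le v\}$. For the first, the case $U=0$ is immediate, so let $K=K_U$ be nonzero. It is concave and vanishes at both endpoints.

For $0\le y\le\max K$, write $\{K\ge y\}=[p,1-q]$. The sum $u=p+q$ increases continuously and strictly from $0$ to some $u_1\le1$. Use $u$ as the parameter. On $[u_1,1]$, keep $p$ and $y$ constant and put $q=u-p$.

Both $p$ and $q$ are nondecreasing with sum $u$, so they are Lipschitz. Since $y=K(p)=K(1-q)$, the pair $(p,y)$ is a path that is feasible for $I_\epsilon(d)$. The chain rule gives
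$$
\frac{y'^2}{p'q'}=K'(p)^2p'+K'(1-q)^2q',\qquad\text{so}\qquad \int_u^1\frac{y'^2}{p'q'}=\int_{p(u)}^{1-q(u)}K'^2 .
$$

We claim that the last integral is at most $E[U^2;\xi>u]$. It vanishes for $u\ge u_1$. For $0<u<u_1$, let $\phi$ be the monic quadratic whose roots are $K'(p(u)+)$ and $K'((1-q(u))-)$. Then $\phi(K')$ is nonpositive on $(p(u),1-q(u))$ and nonnegative elsewhere. Hence
$$
E[\phi(U);\xi>u]\ge E\min\{\phi(U),0\}=\int_{p(u)}^{1-q(u)}\phi(K').
$$
The two sides integrate over mass $1-u$ with first moment zero. The constant and linear terms of $\phi$ therefore cancel, proving the claim.

Finally, $1/w$ is nonnegative and nondecreasing, so it is a positive mixture of indicators of intervals $(u,1)$. Integrating the claim shows that the cost of $(p,y)$ is at most $E[U^2/w(\xi)]$. ∎

**Lemma 2.** *A path satisfying (2) can be modified, without increasing its cost, so that $p(1)=v^*$ and $y(1)=H^*$. If the cost is finite, there is then a triple $(\xi,U,R)$ such that:*

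1. *$\xi$ and $R$ are uniform, $E[U\mid\xi]=0$ and $E[U\mid R]=s(R)$;*
2. *$E[U^2/w(\xi)]$ equals the cost;*
3. *$U$ takes at most two values given $\xi$, with $U\ge0$ on $\{R<v^*\}$ and $U\le0$ otherwise.*

*Proof.* Consider the first $u$ at which $p=v^*$ or $q=1-v^*$. There, (2) gives $y\ge H^*$. Replace $y$ by $\min(y,H^*)$, and from that point hold constant whichever of $p$ and $q$ has reached its limit. This proves the first statement.

Draw $\xi$ uniformly, and an event $\mathcal A$ with conditional probability $p'(\xi)$. Set $U=y'/p'$ on $\mathcal A$ and $U=-y'/q'$ otherwise. Finite cost implies $y'=0$ almost everywhere on $\{p'q'=0\}$. Hence $E[U\mid\xi]=0$, and $E[U^2/w(\xi)]$ is the cost.

The event $\mathcal A\cap\{\xi\le u\}$ has probability $p(u)$, and
$$
E[U;\mathcal A,\xi\le u]=y(u)\ge\int_0^{p(u)}s,
$$
with equality at $u=1$. So the law of $U$ given $\mathcal A$ dominates, in convex order, the law of $s(R)$ given $R<v^*$. Likewise,
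$$
E[-U;\mathcal A^c,\xi\le u]=y(u)\ge\int_{1-q(u)}^1(-s)
$$
gives the corresponding relation on $\mathcal A^c$ and $\{R\ge v^*\}$.

Apply Strassen's theorem on each event, and draw $R$ from its conditional law given $s(R)$. This yields $\mathcal A=\{R<v^*\}$ and $E[U\mid R]=s(R)$. ∎

**Lemma 3.** *If $\kappa<\infty$, $d_n\to d'\in[0,\bar d]$ and $\epsilon_n\to0$, then $\liminf I_{\epsilon_n}(d_n)\ge I(d')$.*

*Proof.* Take nearly optimal paths along a subsequence with bounded costs. Since $p_n'q_n'\le1/4$, the pairs $(y_n'/\sqrt w,p_n')$ are bounded in $L^2$ and have a weakly convergent subsequence. Because $\sqrt w\in L^2$, the paths converge pointwise. Their limit satisfies (2) for $d'$.

The function $x^2/\theta+x^2/(1-\theta)$ is convex and lower semicontinuous. The cost is therefore convex and, by Fatou's lemma, lower semicontinuous in $L^2$. It is thus weakly lower semicontinuous. ∎

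**Lemma 4.** *Let $B(v)=\sup\{\int w\theta(1-\theta):0\le\theta\le1,\ \int\theta=v\}$ and $u_0=H^*/\|s\|_\infty$. Then*
$$
\frac{4H^{*2}}\kappa\le\frac{H^{*2}}{B(v^*)}\le I(d)\le\frac{4H^{*2}}{\int_0^{u_0}w}.
$$
*If $\kappa<\infty$ and $d\le1/2$, the supremum $B(d)$ is attained at $\theta=(1-\lambda/w)_+/2$ and agrees with (4).*

*Proof.* Clearly $B\le\kappa/4$. For a path normalized as in Lemma 2, the Cauchy–Schwarz inequality bounds $H^{*2}=(\int y')^2$ by the cost times $\int wp'q'$. The latter integral is at most $B(v^*)$.

For the upper bound, let $w_M=\min(w,M)$ and take
$$
p(u)=u/2,\qquad y(u)=H^*\min\Big\{1,\int_0^uw_M\Big/\int_0^{u_0}w_M\Big\}.
$$
Concavity gives $y(u)\ge\min(H^*,\|s\|_\infty u)$, so (2) holds. The cost is at most $4H^{*2}/\int_0^{u_0}w_M$. Let $M\to\infty$.

The stated $\theta$ has integral $d$ and maximizes $w\theta(1-\theta)-\lambda\theta$ pointwise, which proves the last statement. ∎

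**Lemma 5.** *Fix $m$ and $M$, and let $\kappa<\infty$. Along any sequence of grids and of laws in $\mathcal P_0$, or in $\mathcal P_\tau$ with $\tau\to0$,*
$$
\widehat D-D=n^{-1}\sum_i\psi_i+o_p(n^{-1/2}).
$$
*The summands satisfy the Lindeberg condition, and $\widehat\Sigma$ and $\widehat{\mathbf b}$ are consistent.*

*Proof.* Fix $(z,j)$ and put $r_i=\omega_z(X_i)\mathbb I(Z_i=z,S_i=j)$. The law of $r_i$ is fixed, and $E[r_i^2]\le\kappa$. Define
$$
\widehat Y(t)=n^{-1}\sum_ir_i\mathbb I(T_i\ge t),\qquad \widehat\mu(t)=n^{-1}\sum_ir_i\delta_i\mathbb I(T_i\le t).
$$
By A1–A4, their means satisfy $Y=\pi_jF_{zj}G_z$ and $\mathrm d\mu=Y\,\mathrm d\Lambda_{zj}$. Relabelling gives $F_{zj}\ge F_z/M$, so $Y$ is bounded away from zero.

For a VC class with square-integrable envelope, the expected supremum of the empirical process is bounded by a constant times the $L^2$ norm of the envelope (van der Vaart and Wellner, 1996, Theorem 2.14.1). Thus $\widehat Y-Y$ and $\widehat\mu-\mu$ are uniformly $O_p(n^{-1/2})$. Expanding $1/\widehat Y$ gives
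$$
\widehat\Lambda_{zj}(t)-\Lambda_{zj}(t)=\int_0^t\frac{\mathrm d\widehat\mu-\widehat Y\,\mathrm d\Lambda_{zj}}Y-\int_0^t\frac{\widehat Y-Y}{Y^2}\,\mathrm d(\widehat\mu-\mu)+O_p(n^{-1}).
$$
The second integral is a V-statistic. Its kernel is centred in each argument and bounded by a constant times $(r_i+1)(r_l+1)$. Its off-diagonal part has second moment $O(n^{-2})$, and its diagonal has absolute mean $O(n^{-1})$. The delta method now gives (8).

The norm of $\psi$ is bounded by a constant times $1+\omega_Z$, whose law is fixed and square integrable. This gives the Lindeberg condition and the law of large numbers for $\psi\psi^\top$.

Integration by parts shows that $\widehat\Lambda_{zj}$ is uniformly consistent. So is the plug-in estimate of $\varphi_{zj}$, in which $\widehat Y/\widehat\pi_j$ replaces $F_{zj}G_z$. Consistency of $\widehat\Sigma$ and $\widehat{\mathbf b}$ follows. ∎

### A.2 Proposition 1

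Choose $M$ so that neither $\omega_z$ has an atom at a multiple of $1/M$. This excludes only countably many values. Compute the labels from a logistic fit to the units set aside, merging any label of design probability zero into a fixed stratum. A unit's label then agrees with its ideal label with probability tending to one. Conditionally on that fit, Lemma 5 and the limiting bounds of A.1.3 are unchanged.

Compute the weights from the maximum likelihood estimate $\widehat\vartheta$ in the remaining sample. Let $\sigma=X(Z-e)$ be the logistic score and $\mathcal F=E[\sigma\sigma^\top]$. The envelope conditions give uniform laws of large numbers for $\widehat Y$, $\widehat\mu$, $\widehat\pi_j$ and their derivatives in $\vartheta$. Differentiating $\int\mathrm d\widehat\mu/\widehat Y$ and applying the mean value theorem shows that $\widehat D$ has influence function
$$
\psi+\dot D\mathcal F^{-1}\sigma,
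$$
where $\dot D$ is the population derivative in $\vartheta$. Estimate its covariance by plug-in. The envelope conditions make this estimate consistent, so the size argument is unchanged.

We have $\partial_\vartheta\log\omega_Z=\partial_\vartheta\log h-\sigma$, and the last term of (8) is uncorrelated with $\sigma$. Hence
$$
\dot D=-E[\psi\sigma^\top]+E[\psi(\partial_\vartheta\log h)^\top].
$$
Integrating the definition of $\varphi_{zj,k}$ gives conditional mean $F_z(t_k\mid X)-F_{zj}(t_k)$ given $X$, $S=j$ and $Z=z$. Row $k$ of the last term is therefore
$$
E\big[\{F_0(t_k\mid X)-F_1(t_k\mid X)-F_0(t_k)+F_1(t_k)\}(\partial_\vartheta h)^\top\big].
$$
Under D2 the expression in braces is bounded and tends to zero in probability. Since $\partial_\vartheta h$ is integrable, this term vanishes.

The influence function is thus asymptotically the residual from projecting $\psi$ on $\sigma$. Its covariance is at most $\Sigma$, so $\mathcal J$ cannot decrease. ∎

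### A.3 Proposition 2 and Theorem 3

Let $L=-\log(1-d)$ and $B=B(d)$, and take $\theta$ from Lemma 4. For $d\le1/2$, we have $v^*=d$ and $H^*=(1-d)L$. Given a uniform $\xi$, draw $R$ uniformly on $[0,d)$ with probability $\theta(\xi)$, and uniformly on $[d,1]$ otherwise. Then $R$ is uniform.

*Proof of Proposition 2.* Lemma 4 gives $1/I(d)\le V_B(d)$. For the other direction, set
$$
U=\begin{cases}d\,w(1-\theta)s(R)/B,&R<d,\\ -H^*w\theta/B,&R\ge d,\end{cases}
$$
with $w$ and $\theta$ evaluated at $\xi$. Then $E[U\mid\xi]=0$ and $E[U\mid R]=s(R)$. With $\bar\theta=B^{-1}\int w\theta^2(1-\theta)$, Lemma 1 gives
$$
B\,I(d)\le(1-\bar\theta)\,d\int_0^ds^2+\bar\theta H^{*2}.
$$
Both $\theta$ and $w\theta(1-\theta)$ are nondecreasing functions of $w$, so Chebyshev's association inequality gives $\bar\theta\ge d$. Also $d\int_0^ds^2\ge H^{*2}$ by Cauchy–Schwarz. We may therefore replace $\bar\theta$ by $d$. Since $\int_0^ds^2=d-(1-d)L^2$, this gives
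$$
B\,I(d)\le d^2(1-d)=\rho(d)H^{*2}.
$$

For the last statement, $-(1-x)\log(1-x)/x$ is decreasing. By Lemma 4, for $0<x\le\bar d$,
$$
I(x)\ge\Big\{\frac{(1-\bar d)\log(1-\bar d)}{\bar d}\Big\}^2\frac{x^2}{B(x)} .
$$
The function $B$ is positive and concave, so the right side is convex and tends to zero at $x=0$. It therefore lies below $\check I$. ∎

*Proof of Theorem 3.* For $k\in\{-1,0,1\}$, the tail condition gives
$$
E^h[W^k;W>\lambda]\sim\frac{\nu A}{\nu-k}\lambda^{k-\nu}\qquad(\lambda\to\infty).
$$
Substituting into (4),
$$
d\sim\frac{A\lambda^{-\nu}}{2(\nu+1)},\qquad B\sim\frac\nu{\nu-1}\lambda d . \tag{13}
$$
This proves (5).

*Exactness of the closed form.* Take
$$
U=(H^*/B)\,w(\xi)\{\mathbb I(R<d)-\theta(\xi)\}.
$$
Then $E[U\mid\xi]=0$ and $E[U^2/w(\xi)]=H^{*2}/B$. By Lemmas 1 and 4, $I(d)=H^{*2}/B$ will follow from $s(R)\preceq U$.

The two variables have equal conditional means on each of $\{R<d\}$ and $\{R\ge d\}$. On the second event $s(R)$ is constant, so the order holds there.

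On the first event, $s(R)\in[1-L,1]$ and $U=H^*\{w(\xi)+\lambda\}/(2B)$. Put $r=5\nu/(\nu-1)$. By (13), for small $d$ we have $U\ge2$ whenever $w(\xi)>r\lambda$. The conditional probability of the latter event is at least $2P^h(W>r\lambda)/(5d)$, which stays bounded away from zero.

Since $L\to0$, for small $d$ and all $x\in[1-L,1]$,
$$
E[(U-x)_+\mid R<d]\ge E[(U-1)_+\mid R<d]\ge L\ge E[(s(R)-x)_+\mid R<d].
$$
For $x<1-L$ the comparison follows from equality of means, and for $x>1$ it is trivial. Hence $I(d)=1/V_B(d)$ for all small $d$.

*Unknown censoring.* Differentiating (4) gives $B'(d)=\lambda$ and
$$
B''(d)=-2/E^h[W^{-1};W>\lambda]\sim-\lambda/(\nu d).
$$
Since $H^{*2}/d^2$ is smooth and equals one at zero, (13) implies
$$
I'(d)\to0,\qquad \frac{dI'(d)}{I(d)}\to1+\frac1\nu,\qquad \frac{d^2I''(d)}{I(d)}\to\frac1\nu\Big(1+\frac1\nu\Big)>0 .
$$
Thus $I$ is convex on some interval $[0,d_1]$. By Lemma 4, it is bounded below by a positive constant on $[d_1,1)$.

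As $d\to0$, the tangent to $I$ at $d$ tends uniformly to zero on $[0,1]$. For small $d$ it therefore lies below $I$ on all of $[0,1)$. So $\check I(d)=I(d)$ for every $\bar d$, and Theorem 2 gives the limit.

*A single time point.* If $\bar d=d$, then $G=1$ almost everywhere with respect to $\mathrm dF_0$. With $m=1$, equation (9) and the argument for (10) give
$$
\Sigma\le\sum_j\pi_jW_j\bar F_j(1-\bar F_j)+\eta\le B(d)+\eta .
$$
The last step uses $W_S\le w(\xi)$, Jensen's inequality and the definition of $B$. Hence $\mathcal J\ge H^{*2}/\{B(d)+2\eta\}$. ∎

### A.4 Theorem 4

Let $(\xi,R)$ have joint density
$$
f_\epsilon(u,v)=1+\epsilon(1/2-u)\{s(v)^2-d\}.
$$
For small $\epsilon$ this is positive and has uniform marginals. Put $U=w(\xi)s(R)/\{\kappa f_\epsilon(\xi,R)\}$. Then $E[U\mid\xi]=0$ and $E[U\mid R]=s(R)$, so Lemma 1 gives
$$
I(d)\le\frac1{\kappa^2}\iint\frac{w(u)s(v)^2}{f_\epsilon(u,v)}\,\mathrm du\,\mathrm dv .
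$$
At $\epsilon=0$ the right side is $d/\kappa$, which proves the first inequality in (6). Its derivative there is
$$
-\kappa^{-2}\int_0^1(1/2-u)w(u)\,\mathrm du\,\int_0^1\{s(v)^2-d\}^2\,\mathrm dv .
$$
This is strictly negative unless $w$ is constant. So the inequality is strict for nonconstant $W$.

If $w$ is constant, Lemma 2 and Jensen's inequality bound every feasible cost below by $\int s^2/\kappa=d/\kappa$. Then $I$ is linear, $\check I=I$, and Theorem 2 gives $V(\tau)\to\widetilde V$.

The second inequality in (6) is part of Lemma 4. For the overall population with $e\sim\mathrm{Beta}(a,a)$ and $a\downarrow1$, we have $\kappa\to\infty$, while the quantile $w(u_0)$ stays bounded. Hence $\kappa^{-1}\int_0^{u_0}w\to1$, and the ratio of the outer bounds in Lemma 4 tends to one. ∎
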